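\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\ut}{{\mathfrak u}}
\newcommand{\rr}{{\mathfrak r}}
\newcommand{\mf}{{\mathfrak M}}
\newcommand{\PT}{{\mathfrak X}_+}
\newcommand{\VV}{{\mathbb V}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BO}{{\mathbb O}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\ap}{\alpha}
\newcommand{\lb}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\esi}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\renewcommand{\le}{\leqslant}
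\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Weighted sums of $q$-analogues]{On weighted sums of $q$-analogues of weight multiplicities for all ad-nilpotent ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
We work over $\BC$. Let $G$ be a simply connected semisimple group with Lie algebra $\g$, and $B$ a Borel subgroup whose Lie algebra has nilradical $\ut$. Write $m_\lb^\mu$ for the multiplicity of a weight $\mu$ in the simple module $\VV_\lb$, and $\mf_\lb^\mu(q)$ for Lusztig's $q$-analogue of it. For non-dominant $\mu$, this polynomial may have negative coefficients. Nevertheless, Panyushev proved in \cite[Theorem\,3.2]{pa14} that
\[
\sum_\mu m_\gamma^\mu\,\mf_\lb^\mu(q)=\sum_\mu m_\lb^\mu\,\mf_\gamma^\mu(q)=\mf^0_{\lb^*\otimes\gamma}(q),
\]
so that these weighted sums have nonnegative coefficients. In this article, we extend his theorem from $\ut$ to every $B$-stable subspace $\n\subset\ut$, called an {\it ideal}. If $\Psi$ is the set of roots of $\n$, then the role of $\mf_\lb^\mu(q)$ passes to the generalised Kostka--Foulkes polynomials $\mf^\mu_{\lb,\Psi}(q)$ of \cite{pa10}.

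In Section~\ref{sect:gen}, we reduce the nonnegativity of weighted sums to the vanishing of higher cohomology of line bundles $\cL(\nu)$ on $G\times_B\n$. For dominant $\nu$, Broer proved this vanishing if $\n=\ut$ \cite{br93}, or if $\n$ is the nilradical of a parabolic subalgebra and $\nu$ is a character of the parabolic subgroup \cite{br94}. He raised the problem of arbitrary dominant weights in the parabolic case \cite[3.16]{br94}. In type $\mathbf A$, the vanishing for all ideals and all dominant $\nu$ was conjectured by Chen and Haiman \cite{chen} and proved by Kato \cite{kato}; the nonnegativity is due to Blasiak, Morse, and Pun \cite{bmp}. See also \cite{hague,grant}. For general ideals in the other types, the best result known to us requires $\nu+\rho-\sum_{\ap\in\Psi}\ap$ to be dominant \cite[Theorem\,3.1]{pa10}, which usually excludes $\nu=0$.

In Section~\ref{sect:van}, $\g$ and $\n$ are arbitrary. We prove the vanishing for $\nu=0$ and, more generally, for every dominant $\nu$ orthogonal to the simple roots outside $\Psi$. This contains both results of Broer just quoted.

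Section~\ref{sect:sum} contains the main result (Theorem~\ref{thm:main}). For every ideal of every semisimple Lie algebra,
\[
\sum_\mu m_\gamma^\mu\,\mf_{\lb,\Psi}^\mu(q)=\sum_\mu m_\lb^\mu\,\mf_{\gamma,\Psi}^\mu(q)=\sum_{j\ge0}\dim\Hom_K(\VV_\lb,\VV_\gamma)(2j)\,q^j .
\]
Here $K$ is a subgroup of finite index in the centraliser of a generic $e\in\n$, and the grading comes from an $\mathfrak{sl}_2$-triple containing $e$.

One would like the nonnegativity to persist when $\mu$ is shifted by an arbitrary dominant weight $\nu$. In Section~\ref{sect:class}, we prove this for all ideals of the symplectic and orthogonal Lie algebras, subject to an inequality for a single coordinate of $\nu$. In types $\mathbf B$ and $\mathbf C$, all regular dominant weights are covered. No inequality is needed in type $\mathbf C$ if $\Psi$ contains the long simple root, which solves Broer's problem for all parabolic subgroups contained in the Siegel parabolic. We do not settle the case of arbitrary $\Psi$ and $\nu$; see Remark~\ref{rmk:open}.

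\subsection*{Main notation}
We fix a maximal torus $T\subset B$.

{\bf --} \ $\Delta^+$ is the set of roots of $\ut$, $\Pi=\{\ap_1,\ap_2,\dots\}$ is the set of simple roots, $\vp_i$ are the fundamental weights, $\rho=\sum\vp_i$, and $W$ is the Weyl group;

{\bf --} \ $\PT$ is the set of dominant weights, and $\lb^*$ is the highest weight of $\VV_\lb^*$;

{\bf --} \ $|M|$ is the sum of the weights of a $B$-module $M$, and $Z_M=G\times_BM$;

{\bf --} \ $\cL(\mu)$ is the line bundle on $Z_M$ whose sections are the functions $s$ on $G\times M$ with $s(gb,b^{-1}z)=\mu(b)s(g,z)$ for $b\in B$. It is globally generated if $\mu\in\PT$, and the canonical bundle of $Z_M$ is $\cL(|M|-2\rho)$.

\section{Generalities on the $q$-analogues attached to an ideal}\label{sect:gen}

Let $\n$ be an ideal with set of roots $\Psi$, and put $Z=Z_\n$. Define $\mathcal P_{\Psi,q}$ by
$\prod_{\ap\in\Psi}(1-qe^\ap)^{-1}=\sum_\eta\mathcal P_{\Psi,q}(\eta)e^\eta$. For $\lb\in\PT$ and any weight $\mu$, set
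\[
\mf^\mu_{\lb,\Psi}(q)=\sum_{w\in W}\det(w)\,\mathcal P_{\Psi,q}\bigl(w(\lb+\rho)-(\mu+\rho)\bigr).
\]
Lusztig's $q$-analogues correspond to $\Psi=\Delta^+$. By additivity, $\mf^\mu_{V,\Psi}(q)$ is defined for every finite-dimensional $G$-module $V$. We write $\lb\otimes\gamma$ for the subscript $\VV_\lb\otimes\VV_\gamma$.

\subsection{Weighted sums and cohomology}
Dilation of the fibres of $Z\to G/B$ grades the cohomology of $\cL(\mu)$. By \cite[Theorem\,3.8]{pa10},
\begin{equation}\label{eq:euler}
\mf^\mu_{V,\Psi}(q)=\sum_{i,j}(-1)^i\dim\bigl(V\otimes H^i(Z,\cL(\mu))_j\bigr)^G\,q^j .
\end{equation}
The next lemma is the formal part of the argument in \cite{pa14}.

\begin{lm}\label{lm:formal}
For $\lb,\gamma\in\PT$ and any weight $\nu$, we have
$\sum_\mu m_\gamma^\mu\,\mf^{\nu+\mu}_{\lb,\Psi}(q)=\mf^\nu_{\lb\otimes\gamma^*,\Psi}(q)$.
If $H^i(Z,\cL(\nu))=0$ for all $i>0$, then this polynomial has nonnegative coefficients.
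\end{lm}
\begin{proof}
A $B$-stable complete flag in $\VV_\gamma^*$ yields a filtration of $\VV_\gamma^*\otimes\cL(\nu)$ in which $\cL(\nu+\mu)$ occurs $m_\gamma^\mu$ times. Both assertions now follow from \eqref{eq:euler}.
\end{proof}

\subsection{Results from algebraic geometry}
We use the standard terminology of \cite{km}; in particular, klt means Kawamata log terminal.

\begin{thm}[Kawamata--Viehweg {\cite[1-2-5, 1-2-6]{kmm}}]\label{thm:kv}
Let $f$ be a projective morphism from a variety $Y$ to an affine variety, $(Y,\Gamma)$ a klt pair, and $\cL$ a line bundle such that $\cL-K_Y-\Gamma$ is $f$-nef and $f$-big. Then $H^i(Y,\cL)=0$ for $i>0$.
\end{thm}
\noindent Bigness is automatic if $f$ is generically finite onto its image.

\begin{thm}[Koll\'ar {\cite[Theorem\,7.1]{kol}}]\label{thm:kol}
Let $f:Y\to S$ be a surjective morphism of smooth projective varieties. Suppose that the general fibre $F$ is connected and $H^i(F,\co_F)=0$ for $i>0$. Then $Rf_*\co_Y=\co_S$.
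\end{thm}

\begin{thm}[Deligne {\cite[4.1.1]{del}}]\label{thm:del}
Let $Y\to S$ be a smooth projective morphism, with $S$ smooth and connected, and $\overline Y$ a smooth projective compactification of $Y$. For $s\in S$, the image of $H^k(\overline Y,\BC)\to H^k(Y_s,\BC)$ is the subspace of monodromy invariants.
\end{thm}

\section{A vanishing theorem for all ideals}\label{sect:van}

The image of the collapsing $\pi:Z\to\g$ is the closure of a nilpotent orbit $\BO$. Fix $e\in\BO$, with centraliser $G_e$, and put $F=\pi^{-1}(e)$. The variety $\pi^{-1}(\BO)\simeq G\times_{G_e}F$ is smooth and irreducible. Hence $F$ is smooth, and $G_e$ permutes its components transitively. Choose a component $F_0$, and let $K\subset G_e$ be its stabiliser.

Consider the Stein factorisation $Z\to X=\Spec\BC[Z]\to\overline\BO$. The variety $X$ is normal and finite over $\overline\BO$, and its part over $\BO$ is $G/K$. The complement of $G/K$ has codimension at least two. Therefore
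\begin{equation}\label{eq:functions}
\BC[Z]=\BC[X]=\BC[G/K].
\end{equation}

Let $A$ be the component group of the centraliser of $e$ in the adjoint group. It is a product of symmetric groups \cite[6.1,\,8.4]{cm}, so that all its representations are self-dual.

\begin{lm}\label{lm:fibre}
$H^i(F,\co_F)=0$ for $i>0$.
\end{lm}
\begin{proof}
Put $Y=\pi^{-1}(\BO)\times_\BO\pi^{-1}(\BO)$. It is smooth and projective over $\BO$, with fibre $F\times F$, and it is open in $Z\times_\g Z$. The latter is the union of the locally closed subsets
\[
G\times_{B\cap wBw^{-1}}(\n\cap w\n),\qquad w\in W.
\]
These are vector bundles over the $G$-orbits in $G/B\times G/B$, and so they are rational varieties. Hence every component of $Y$ is rational, and a smooth projective compactification $\overline Y$ has $H^{k,0}(\overline Y)=0$ for $k>0$.

The monodromy on $H^k(F\times F,\BC)$ is given by the diagonal action of $A$. Restriction from $\overline Y$ is a morphism of Hodge structures, so Theorem~\ref{thm:del} gives $H^{k,0}(F\times F)^A=0$ for $k>0$. Taking $k=2i$ and $U=H^{i,0}(F)$, we get $(U\otimes U)^A=0$. As $U$ is self-dual, $U=0$. Hodge symmetry completes the proof.
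\end{proof}

\begin{rmk}
The lemma also follows from the algebraicity of the homology of $F$. This was deduced by Precup and Sommers \cite[Sect.\,3]{ps} from the case-by-case results of De Concini, Lusztig, and Procesi \cite{dlp}.
\end{rmk}

The following fact is known, cf.~\cite{br98}.

\begin{lm}\label{lm:klt}
The canonical sheaf of $X$ is generated by a $G$-invariant form, and $X$ is klt. In particular, $X$ has rational singularities.
\end{lm}
\begin{proof}
The top power of the Kirillov--Kostant form is an invariant volume form on $G/K$, which gives the first claim. The normalisation $X_0$ of $\overline\BO$ is Gorenstein and has rational singularities \cite{hin,pa91}; hence it is klt. The finite morphism $X\to X_0$ is \'etale in codimension one. It remains to apply \cite[5.20,\,5.22]{km}.
\end{proof}

\begin{prop}\label{prop:zero}
$H^i(Z,\co_Z)=0$ for $i>0$.
\end{prop}
\begin{proof}
Choose projective birational morphisms $X'\to X$ and $Z'\to Z$ from smooth varieties, both isomorphisms over $G/K$, such that $Z\to X$ lifts to a morphism $f:Z'\to X'$. The general fibre of $f$ is isomorphic to $F_0$. Complete $f$ to a morphism of smooth projective varieties. Since $f$ is proper, the preimage of $X'$ is still $Z'$. By Lemma~\ref{lm:fibre} and Theorem~\ref{thm:kol}, $Rf_*\co_{Z'}=\co_{X'}$. As $Z$ and $X$ have rational singularities,
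\[
H^i(Z,\co_Z)=H^i(Z',\co_{Z'})=H^i(X',\co_{X'})=H^i(X,\co_X).
\]
The last group vanishes for $i>0$, because $X$ is affine.
\end{proof}

For $\n=\ut$, this is due to Hesselink \cite{he76}. For the ideals defined by weighted Dynkin diagrams, see McGovern \cite{mcg}. We can now run Broer's argument from \cite{br94}, with the cotangent bundle of $G/P$ replaced by a singular variety.

\begin{thm}\label{thm:van}
Let $\n$ be any ideal. If $\nu\in\PT$ is orthogonal to all roots in $\Pi\setminus\Psi$, then $H^i(Z,\cL(\nu))=0$ for $i>0$.
\end{thm}
\begin{proof}
Let $P\supset B$ be the parabolic subgroup whose Levi subgroup $L\supset T$ has simple roots $\Pi\setminus\Psi$, and let $\rr$ be the nilradical of its Lie algebra. Every root of $\rr$ lies above a simple root belonging to $\Psi$. Hence $\n=\n_L\oplus\rr$, where $\n_L$ is an ideal for $L$. Let $Z_L$, $X_L$, and $\BO_L$ be the varieties attached to $\n_L$ as above.

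We have $Z=G\times_PY$, where $Y=P\times_B\n$. The map $[l,x+y]\mapsto([l,x],ly)$, with $l\in L$, $x\in\n_L$, and $y\in\rr$, identifies $Y$ with $Z_L\times\rr$. Therefore $Y_0:=\Spec\BC[Y]$ is isomorphic to $X_L\times\rr$, and $P$ acts on it. Put $Z_0=G\times_PY_0$. Locally over $G/P$, the morphism $f:Z\to Z_0$ is the product of $Z_L\to X_L$ with an identity map. Thus $Rf_*\co_Z=\co_{Z_0}$ by Proposition~\ref{prop:zero}, and $Z_0$ is klt by Lemma~\ref{lm:klt}.

Since $\nu$ is a dominant character of $P$, we have $\cL(\nu)=f^*\cL_0$, where $\cL_0$ is pulled back from a globally generated line bundle on $G/P$. So $H^i(Z,\cL(\nu))=H^i(Z_0,\cL_0)$.

The canonical sheaf of $Y_0$ is generated by the product $\Omega$ of an $L$-invariant form on $X_L$ and a constant volume form on $\rr$. The algebra $\BC[Y]$ is a nonnegatively graded domain with $\BC$ in degree zero, so that its units are constant. Hence $P$ acts on $\Omega$ by a character. Restricting to $L$, we see that this character is $\det\rr^*$. The cotangent space of $G/P$ at the base point is $\rr$. It follows that $K_{Z_0}$ is trivial.

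Finally, $Y_0$ is finite over $\overline\BO_L+\rr$, so that $Z_0\to\g$ is projective. Its image is the closure of the orbit induced from $\BO_L$, whose dimension is $\dim\BO_L+2\dim\rr=\dim Z_0$ \cite[7.1.1]{cm}. Thus $Z_0\to\g$ is generically finite onto its image, and Theorem~\ref{thm:kv} applies with $\Gamma=0$.
\end{proof}

\section{The weighted sum for an arbitrary ideal}\label{sect:sum}

Include $e$ in an $\mathfrak{sl}_2$-triple with semisimple element $h$, and let $\tau:\BC^\times\to G$ be the cocharacter defined by $h$. The connected group $\tau(\BC^\times)$ normalises $G_e$ and acts trivially on its component group, so it normalises $K$. For a $G$-module $V$, write $V^K(j)$ for the $j$-eigenspace of $h$ in $V^K$. The following description generalises Kostant's description of generalised exponents \cite{ko63}, cf.~\cite{rkb}.

\begin{prop}\label{prop:jump}
$\mf^0_{V,\Psi}(q)=\sum_{j\ge0}\dim V^K(2j)\,q^j$, and the value at $q=1$ is $\dim V^K$.
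\end{prop}
\begin{proof}
By \eqref{eq:euler} and Proposition~\ref{prop:zero}, the coefficient of $q^j$ is the dimension of the space of $G$-equivariant morphisms $\phi:Z\to V$ that are homogeneous of degree $j$. Every morphism $Z\to V$ is constant on $F_0$. By \eqref{eq:functions}, the map $\phi\mapsto\phi(F_0)$ identifies the space of all equivariant morphisms with $V^K$.

Dilation by $t^2$, followed by $\tau(t)^{-1}$, preserves $F$. As $\BC^\times$ is connected, it also preserves $F_0$. If $\phi$ has degree $j$, then $\phi(F_0)=t^{2j}\tau(t)^{-1}\phi(F_0)$, that is, $\phi(F_0)\in V^K(2j)$.
\end{proof}

Unless $\Psi$ is stable under $\lb\mapsto\lb^*$, the next symmetry is not visible in the definition.

\begin{prop}\label{prop:dual}
$\mf^0_{V,\Psi}(q)=\mf^0_{V^*,\Psi}(q)$.
\end{prop}
\begin{proof}
Let $\sigma$ be a Chevalley involution of $G$ with $\sigma(h)=-h$. Twisting by $\sigma$ takes $V$ to $V^*$. By Proposition~\ref{prop:jump}, it suffices to modify $\sigma$ by inner automorphisms so that it fixes $h$ and preserves $K$. All our data are products over the simple factors, so let $\g$ be simple. If $\sigma$ is inner, there is nothing to prove. Otherwise, $\g$ is of type $\mathbf A_n$, $\mathbf D_{2k+1}$, or $\mathbf E_6$.

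The elements $h$ and $-h$ are conjugate, and an $\mathfrak{sl}_2$-triple is determined up to conjugacy by its semisimple element \cite[3.4.12]{cm}. We may thus assume that $\sigma$ fixes our triple. Then it acts on $A$ by an inner automorphism, as one sees from \cite[6.1,\,8.4]{cm}:

{\bf --} \ in type $\mathbf A_n$, the group $A$ is trivial;

{\bf --} \ in type $\mathbf E_6$, it is trivial, $S_2$, or $S_3$;

{\bf --} \ in type $\mathbf D_{2k+1}$, $\sigma$ is conjugation by an element of the centraliser of $e$ in the full orthogonal group, and this centraliser has an abelian component group.

Every element of $A$ has a representative that centralises the triple. After a further modification, $\sigma$ therefore acts trivially on $A$. Since $K$ is the preimage in $G_e$ of a subgroup of $A$, we get $\sigma(K)=K$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\g$ be semisimple, $\n$ any ideal, and $\lb,\gamma\in\PT$.
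\begin{itemize}
\item[\sf (i)] We have
\[
\sum_\mu m_\gamma^\mu\,\mf_{\lb,\Psi}^\mu(q)=\sum_\mu m_\lb^\mu\,\mf_{\gamma,\Psi}^\mu(q)=\mf^0_{\lb^*\otimes\gamma,\Psi}(q)=\sum_{j\ge0}\dim\Hom_K(\VV_\lb,\VV_\gamma)(2j)\,q^j .
\]
\item[\sf (ii)] If $\nu\in\PT$ is orthogonal to $\Pi\setminus\Psi$, then $\sum_\mu m_\gamma^\mu\,\mf_{\lb,\Psi}^{\nu+\mu}(q)$ has nonnegative coefficients.
\end{itemize}
\end{thm}
\begin{proof}
(i) By Lemma~\ref{lm:formal}, the first two sums equal $\mf^0_{\lb\otimes\gamma^*,\Psi}(q)$ and $\mf^0_{\lb^*\otimes\gamma,\Psi}(q)$, respectively. These agree by Proposition~\ref{prop:dual}, and the last equality is Proposition~\ref{prop:jump}.

(ii) Combine Lemma~\ref{lm:formal} with Theorem~\ref{thm:van}.
\end{proof}

For $\Psi=\Delta^+$, the first two equalities in (i) are those of \cite[Theorem\,3.2]{pa14}. The last expression takes the place of the formula of R.~Brylinski used there, which is specific to $\Delta^+$.

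\begin{cl}
The weighted sums in {\sf (i)} depend on $\Psi$ only through the covering $G/K\to\BO$. Their value at $q=1$ is $\dim\Hom_K(\VV_\lb,\VV_\gamma)$.
\end{cl}

This may be compared with the equivalence relation on ideals studied by Sommers \cite{som}. The orbit alone does not determine the sums. For $\g=\mathfrak{sp}_4$, the ideals with $\Psi=\Delta^+\setminus\{\ap_1\}$ and $\Psi=\Delta^+\setminus\{\ap_2\}$, where $\ap_2$ is long, both give the subregular orbit. For $\lb=\gamma=\vp_1$, the weighted sums are $1+q$ and $1+2q$, respectively.

\begin{rmk}
In \cite{pa10}, the polynomials are defined for a $B$-stable subspace of an arbitrary $G$-module, provided that its weights lie in an open half-space. The nonnegativity fails in that generality. Let $G=(SL_2)^3$, and consider the subspace of $\VV_{(2,2,1)}$ with weights $(a,b,1)$, where $(a,b)\ne(-2,-2)$. For $\lb=(0,0,1)$, the definition gives $\mf^0_{\lb,\Psi}(q)=q-q-q=-q$.
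\end{rmk}

\section{Dominant shifts for the classical Lie algebras}\label{sect:class}

In this section, $\g$ is of type $\mathbf B_n$, $\mathbf C_n$, or $\mathbf D_n$, and $V$ is its defining representation, of dimension $N$. Choose a basis $v_1,\dots,v_N$ in which $B$ acts by upper triangular matrices and $v_i$ has weight $\esi_i$, with $\esi_{N+1-i}=-\esi_i$. We identify $\g$ with the space of symmetric (type $\mathbf C$) or skew-symmetric (types $\mathbf B$, $\mathbf D$) matrices $x=(x_{ij})$, on which $g$ acts by $x\mapsto gxg^t$. The positive roots are the $\esi_i+\esi_j$ with $i+j\le N$, where $i\ne j$ in the orthogonal case.

We assume that $\Psi\ne\varnothing$. In type $\mathbf D$, the sets $\{i<n\mid\esi_i+\esi_n\in\Psi\}$ and $\{i<n\mid\esi_i-\esi_n\in\Psi\}$ are initial intervals. Interchanging $v_n$ and $v_{n+1}$ if necessary, we assume that the first contains the second. Then we put $\ap_n=\esi_{n-1}+\esi_n$.

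\begin{thm}\label{thm:class}
Let $\n$ be any nonzero ideal and $\nu\in\PT$. Assume that
\begin{itemize}
\item in type $\mathbf C_n$: either $\ap_n\in\Psi$ or $(\nu,\ap_d^\vee)\ge1$, where $d$ is the number of long roots in $\Psi$;
\item in type $\mathbf B_n$: either $\nu$ is regular or $(\nu,\ap_n^\vee)\ge2$;
\item in type $\mathbf D_n$: $(\nu,\ap_n^\vee)\ge2$.
\end{itemize}
Then $H^i(Z,\cL(\nu))=0$ for $i>0$. Consequently, $\sum_\mu m_\gamma^\mu\,\mf_{\lb,\Psi}^{\nu+\mu}(q)$ has nonnegative coefficients for all $\lb,\gamma\in\PT$.
\end{thm}

We construct a boundary divisor for Theorem~\ref{thm:kv} from minors and Pfaffians whose leading terms involve disjoint sets of variables. The idea of using such products of minors comes from the theory of Frobenius splitting, see \cite{mvdk,knu}.

\subsection{The diagram and its segments}
Put $\varpi_j=\esi_1+\dots+\esi_j$. These weights are dominant, $\varpi_0=0$, and $\varpi_j=\varpi_{N-j}$. A linear combination of $\varpi_1,\dots,\varpi_n$ with positive coefficients is regular dominant. In type $\mathbf C$, we have $\varpi_j=\vp_j$ for $j\le n$; in types $\mathbf B$ and $\mathbf D$, we have $\varpi_n=2\vp_n$. Furthermore,
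\begin{equation}\label{eq:rho}
\sum_{j=1}^{N-1}\varpi_j=\begin{cases}2\rho-\varpi_n&\text{in type }\mathbf C,\\ 2\rho+\varpi_n&\text{in types }\mathbf B,\mathbf D.\end{cases}
\end{equation}

Let $D$ be the set of boxes $(i,j)$ with $\esi_i+\esi_j\in\Psi$. In the orthogonal case, we add the box $(i,i)$ whenever $(i,i+1)$ is present. The difference $\esi_{j-1}-\esi_j$ is a positive root, except for $j=n+1$ in type $\mathbf D$, and that case is covered by our normalisation. Therefore $D$ is a symmetric Young diagram contained in the region $i+j\le N$. Let $m$ be the length of its first row and $d$ the number of its diagonal boxes.

Put $M=\n$ in type $\mathbf C$, and $M=\n\oplus\langle v_1,\dots,v_d\rangle\subset\g\oplus V$ in types $\mathbf B$ and $\mathbf D$. The coordinates on the second summand are denoted by $y_1,\dots,y_d$. The $B$-module $\BC[\n]$ is a direct summand of $\BC[M]$. Hence it suffices to prove the vanishing on $Z_M$.

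Link the box $(i,j)$ to $(i+1,j-1)$ whenever $j\ge2$ and $(i+1,j)\in D$. The connected components of the resulting graph on $D$ are called {\it segments}. A segment $S$ is the antidiagonal of a square with rows $a+1,\dots,b$ and columns $c+1,\dots,p$. Transposition preserves the links. Thus $S$ is either {\it symmetric} ($a=c$), or {\it upper} ($b\le c$), or the transpose of an upper segment. Let $\cS$ be the set of symmetric and upper segments.

Since a segment cannot be prolonged,
\begin{equation}\label{eq:ends}
(b+1,c+1)\notin D\ \text{ if }c\ge1,\qquad (a+1,p+1)\notin D\ \text{ if }a\ge1 .
\end{equation}
Put $\delta_S=1$ if $(a+1,p+1)\in D$, and $\delta_S=0$ otherwise. By \eqref{eq:ends}, $\delta_S=1$ if and only if $a=0$ and $p<m$. For each $p=1,\dots,m-1$, there is exactly one such segment in $\cS$, namely the one containing $(1,p)$.

To each $S\in\cS$ we attach a polynomial $F_S$ on $M$, a number $k_S$, and a weight $\eta_S$.

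{\bf --} \ If $S$ is upper, $F_S$ is the minor of $x$ with the rows and columns of $S$. Here $k_S=1$ and $\eta_S=\varpi_b-\varpi_a+\varpi_p-\varpi_c$.

{\bf --} \ If $S$ is symmetric and $\g$ is symplectic, $F_S$ is the corresponding principal minor. Here $k_S=1/2$ and $\eta_S=\varpi_b-\varpi_a$.

{\bf --} \ If $S$ is symmetric and $\g$ is orthogonal, $F_S$ is the Pfaffian of the corresponding principal submatrix, bordered by $(y_{a+1},\dots,y_b)$ if $b-a$ is odd; we set $y_i=0$ for $i>d$. Here $k_S=1$ and $\eta_S=\varpi_b-\varpi_a$.

In all cases, put $\kappa_S=(\delta_S\varpi_p-\eta_S)/k_S$. The sum of all the $\eta_S$ is $\frac12\sum_{(i,j)\in D}(\esi_i+\esi_j)$. This equals $|M|-\varpi_d$ in type $\mathbf C$, and $|M|$ in the other types. Using \eqref{eq:rho}, we obtain
\begin{equation}\label{eq:balance}
2\rho-|M|-\sum_{S\in\cS}k_S\kappa_S=\zeta+\sum_{p=m}^{N-1}\varpi_p,\qquad
\zeta=\begin{cases}\varpi_n-\varpi_d&\text{in type }\mathbf C,\\ -\varpi_n&\text{in types }\mathbf B,\mathbf D.\end{cases}
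\end{equation}

\subsection{The boundary divisor}
A {\it covariant of weight $\kappa$} is a polynomial map $f$ from $M$ to a $G$-module such that $f(gz)=\kappa(g)^{-1}gf(z)$ for all $g\in B$.

\begin{lm}\label{lm:cov}
$F_S$ is a coordinate of a covariant $f_S$ of weight $\kappa_S$.
\end{lm}
\begin{proof}
1) Let $S$ be upper. Regard the $i$-th row of $x$ as the vector $x_i=\sum_jx_{ij}v_j$. An element $g\in B$ replaces $x_i$ with $\sum_{k\ge i}g_{ik}\,gx_k$. By \eqref{eq:ends}, $x_k\in\langle v_1,\dots,v_c\rangle$ for $k>b$. It follows that
\[
f(x)=v_1\wedge\dots\wedge v_c\wedge x_{a+1}\wedge\dots\wedge x_b\in{\textstyle\bigwedge^p}V
\]
is a covariant of weight $\varpi_c+\varpi_a-\varpi_b=\varpi_p-\eta_S$. Its coefficient at $v_1\wedge\dots\wedge v_p$ is $F_S$. This settles the case $\delta_S=1$. If $\delta_S=0$, then $x_{a+1},\dots,x_b$ lie in $\langle v_1,\dots,v_p\rangle$. Hence $f=F_S\,v_1\wedge\dots\wedge v_p$, and $F_S$ itself is a covariant of weight $-\eta_S$.

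2) Let $S$ be symmetric. If $\delta_S=1$, then $a=0$ and $\kappa_S=0$. We may take for $f_S$ the map $z\mapsto z^{\deg F_S}$ to a symmetric power of $\g\oplus V$.

If $\delta_S=0$, then $(a+1,b+1)\notin D$; in particular, $d\le b$. Modulo $\langle v_1,\dots,v_a\rangle$, the tensor $x$ and the vector $y$ are therefore a tensor and a vector on the $B$-module $U=\langle v_1,\dots,v_b\rangle/\langle v_1,\dots,v_a\rangle$. So $g\in B$ multiplies $F_S$ by $\det(g|_U)^{1/k_S}$. The weight of $\det U$ is $\eta_S$, as required.
\end{proof}

\begin{lm}\label{lm:pair}
If $t_S$ are rational numbers with $0\le t_S<k_S$, then $(M,\sum_St_S\dv F_S)$ is klt.
\end{lm}
\begin{proof}
Assign the degree $-2ij$ to $x_{ij}$ and the degree $-i^2$ to $y_i$. A term of a minor corresponds to a bijection $\sigma$ from rows to columns, and has degree $-2\sum_ii\sigma(i)$. A term of a Pfaffian corresponds to an involution $\sigma$, with one fixed point in the bordered case, and has degree $-\sum_ii\sigma(i)$. By the rearrangement inequality, the antidiagonal term is the unique term of highest degree. It is nonzero on $M$, since $S\subset D$.

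For different $S\in\cS$, these leading monomials involve disjoint sets of variables, and each variable has exponent at most $1/k_S$. Replacing every $F_S$ with its leading monomial thus yields a normal crossing divisor with coefficients less than $1$. This divisor is the limit of $\sum t_S\dv F_S$ under a one-parameter group of diagonal transformations. By semicontinuity of multiplier ideals \cite[9.5.D]{laz}, our pair is klt near the origin. As the $F_S$ are homogeneous in the usual sense, it is klt everywhere.
\end{proof}

\begin{prop}\label{prop:crit}
Suppose that $\nu+2\rho-|M|-\sum_St_S\kappa_S$ is regular dominant for some rational $t_S$ with $0\le t_S<k_S$. Then $H^i(Z_M,\cL(\nu))=0$ for $i>0$.
\end{prop}
\begin{proof}
The functions $(g,z)\mapsto\phi(gf_S(z))$, where $\phi$ runs over the linear forms on the target of $f_S$, form a linear system of sections of $\cL(\kappa_S)$. Let $\mathfrak a_S$ be its base ideal. A local section of $G\to G/B$ over an open set $U$ gives a chart $U\times M$ of $Z_M$. On this chart, $\mathfrak a_S$ is generated by the coordinates of $f_S$, and hence contains $F_S$. By Lemma~\ref{lm:pair}, the multiplier ideal of $\prod_S\mathfrak a_S^{t_S}$ is trivial.

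Let $\Gamma_S$ be the average of several general members of the $S$-th linear system, and put $\Gamma=\sum t_S\Gamma_S$. By Bertini's theorem on a common log resolution of the $\mathfrak a_S$, the pair $(Z_M,\Gamma)$ is klt, cf.~\cite[9.2.26]{laz}. The class of $\cL(\nu)-K_{Z_M}-\Gamma$ is the given regular dominant weight. Since $Z_M$ is closed in $G/B\times(\g\oplus V)$, this class is ample over $\g\oplus V$. Now apply Theorem~\ref{thm:kv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
1) For $N/2\le c<m$, let $(b,c+1)$ be the lowest box of column $c+1$. It is the lower end of its segment, which we denote by $S_c$. Since $b+c+1\le N$, this segment is upper, and
\begin{equation}\label{eq:triang}
\kappa_{S_c}=\varpi_c+\varpi_a-\varpi_{N-b}-(1-\delta_{S_c})\varpi_p,\qquad N-b>c,\quad p>c .
\end{equation}
Take a small rational $u>0$. Put $u_{S_c}=u^{N-c}$, and $u_S=u^N$ for all other $S\in\cS$. Expand the weight
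\[
\xi=\sum_{p=m}^{N-1}\varpi_p+\sum_{S\in\cS}u_S\kappa_S
\]
in the basis $\{\varpi_c\mid N/2\le c<N\}$. For $c\ge m$, the coefficient of $\varpi_c$ is at least $1-O(u)$. For $c<m$, it is at least $u^{N-c}-O(u^{N-c+1})$, by \eqref{eq:triang}. Thus $\xi$ is regular dominant if $u$ is small enough.

2) Put $t_S=k_S-u_S$. By \eqref{eq:balance},
\[
\nu+2\rho-|M|-\sum_St_S\kappa_S=\nu+\zeta+\xi .
\]
Hence Proposition~\ref{prop:crit} applies whenever $\nu+\zeta$ is dominant. In type $\mathbf C$, this holds under our hypothesis, because $\ap_n\in\Psi$ means that $d=n$. In types $\mathbf B$ and $\mathbf D$, it holds if $(\nu,\ap_n^\vee)\ge2$.

3) It remains to consider a regular $\nu$ in type $\mathbf B$. If $m\le n+1$, then the sum in \eqref{eq:balance} contains $\varpi_{n+1}=-\zeta$. So $\nu+\zeta+\xi$ is regular dominant for small $u$, and we are done.

If $m\ge n+2$, consider $S=S_{n+1}$. Here $b\le n-1$ and $p\ge n+2$, so that $\varpi_b$ and $\varpi_p$ are among $\vp_1,\dots,\vp_{n-1}$. Therefore
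\[
\nu+\zeta+\tfrac12\kappa_S=\nu-\vp_n+\tfrac12\bigl(\varpi_a-\varpi_b-(1-\delta_S)\varpi_p\bigr)
\]
is dominant. Lowering this one $t_S$ by a further $1/2$, we can again apply Proposition~\ref{prop:crit}.

The assertion on weighted sums follows from Lemma~\ref{lm:formal}.
\end{proof}

\begin{cl}
Let $P\supset B$ be a parabolic subgroup of $G=Sp_{2n}$, and $\nu\in\PT$. Let $\mathcal E_\nu$ be the vector bundle on $T^*(G/P)$ induced by the dual of the simple $P$-module with highest weight $\nu$. If $P$ stabilises a Lagrangian subspace, or if $\nu$ is regular, then $H^i(T^*(G/P),\mathcal E_\nu)=0$ for $i>0$.
\end{cl}
\begin{proof}
We may assume that $P\ne G$. Let $\n$ be the nilradical of the Lie algebra of $P$. By the Borel--Weil theorem for $P/B$, the derived direct image of $\cL(\nu)$ under $Z\to T^*(G/P)$ is $\mathcal E_\nu$. If $P$ stabilises a Lagrangian subspace, then $\ap_n\in\Psi$. In both cases, Theorem~\ref{thm:class} applies.
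\end{proof}

\begin{rmk}\label{rmk:open}
The statement one would most like to have is that $H^i(Z,\cL(\nu))=0$ for $i>0$, for all ideals and all $\nu\in\PT$. We neither prove nor disprove it. In the exceptional types, our contribution is limited to Theorem~\ref{thm:van}. In the classical types, the weights not covered by Theorem~\ref{thm:class} lie on one wall of the dominant chamber (type $\mathbf C$), or on one wall and the adjacent parallel lattice hyperplane (types $\mathbf B$ and $\mathbf D$). This restriction comes from the term $\zeta$ in \eqref{eq:balance}. It does not affect the unshifted weighted sums, for which Theorem~\ref{thm:main}(i) holds with no hypothesis on $\g$ or $\n$.
\end{rmk}

\end{document}
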